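# Exact Dominance by Prior Selection: Hierarchical Bayes Predictors That Beat the Direct Estimator in Every Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-level normal model is used in order to improve on direct estimates. With unequal sampling variances, the evidence that its hierarchical Bayes predictor does so in each area has been asymptotic or numerical. We prove a finite-sample inequality between the mean squared error matrix of this predictor and its expected posterior covariance matrix. It implies that, under the prior $A\,dA$ on the variance component, the predictor beats the direct estimator in every area, whatever the sampling variances, covariates and hyperparameters. The flat prior has the same property after a taper near the origin, and so does the multi-goal prior of Hirose and Lahiri once the residual degrees of freedom exceed an absolute constant. A tapered flat prior gives an admissible dominating predictor whenever there are at least three residual degrees of freedom, and three is necessary. In contrast, for every number of areas, residual maximum likelihood and every fixed proper prior can lose to the direct estimator.

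## 1. Introduction

James and Stein (1961) showed that shrinkage reduces the total squared error of three or more normal means. Efron and Morris (1973) obtained their estimator from a random effects model, and Fay and Herriot (1979) brought that model to small area estimation. For $i=1,\dots,m$, it reads:

Level 1 (sampling model): $y_i\mid\theta_i\overset{ind}{\sim}N(\theta_i,D_i)$;

Level 2 (linking model): $\theta_i\overset{ind}{\sim}N(x_i'\beta,A)$.

The sampling variances $D_i$ and the covariates $x_i\in\mathbb R^p$ are known, while $\beta$ and $A\ge0$ are not.

Estimates are published area by area, so a gain in total error is not enough. One wants
$$E(\hat\theta_i-\theta_i)^2<D_i\quad\text{for every } i \text{ and every }(\beta,A),\tag{1}$$
where the expectation is over both levels. Morris (1983) obtained componentwise dominance for equal $D_i$. Survey data almost never have equal $D_i$.

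For unequal $D_i$, the theory of likelihood-based predictors rests on expansions as $m\to\infty$, with the $D_i$ bounded away from zero and infinity. Datta, Rao and Smith (2005) found a prior whose posterior variance is second-order unbiased for the mean squared error. Hirose and Lahiri (2019) showed that the same prior, which they call the multi-goal prior, brings several Bayesian answers into second-order agreement with classical ones. These results do not decide whether (1) holds for a given survey.

The closest exact results concern ensemble minimaxity, which is dominance in total mean squared error. Brown, Nie and Xie (2011) established it for several rules that shrink toward zero or a common mean. Maruyama, Brown and George (2022) established it for a generalized Bayes rule. Their prior replaces Level 2 by a non-exchangeable distribution, and their shrinkage factors are proportional to $D_i$ rather than to $B_i=D_i/(A+D_i)$. For the hierarchical Bayes predictor of the model itself, Morris and Tang (2011) and Morris and Lysy (2012) advocated the flat prior on $A$, and the latter checked (1) for a hospital data set. We know of no earlier prior on $A$ for which (1) has been proved with arbitrary $D_i$.

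Is there such a prior, and can it be reconciled with the priors already recommended? We answer both questions affirmatively. The argument also yields an exact relation between the Bayesian and classical measures of uncertainty.

The paper is organized as follows. Section 2 gives this relation and an explicit family of priors satisfying (1). Section 3 treats the flat and multi-goal priors, admissibility, and the smallest possible $m$. Section 4 shows that several standard methods violate (1). Section 5 describes what remains open. Regularity conditions and proofs are in the Appendix.

## 2. Prior choice for exact dominance

Let $X$ be the $m\times p$ matrix with rows $x_i'$, where $p=0$ is allowed. Put $n=m-p$, $D=\mathrm{diag}(D_1,\dots,D_m)$ and $V=D+AI$. We give $\beta$ a flat prior and $A$ a prior density $\pi$, and write $\hat\theta^{HB}=E[\theta\mid y]$.

The classical and Bayesian measures of uncertainty are
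$$M(A)=E\big[(\hat\theta^{HB}-\theta)(\hat\theta^{HB}-\theta)'\big],\qquad W(A)=E\big[\mathrm{Var}(\theta\mid y)\big].$$
Both expectations are taken at fixed $(\beta,A)$, and neither depends on $\beta$. Thus $D-W(A)$ is the average gain over $y$ reported by the posterior, and $D-M(A)$ is the gain actually achieved. We write $\succeq$ for the nonnegative definite ordering, and define
$$\eta(A)=\frac{A\pi'(A)}{\pi(A)},\qquad c(A)=\frac{A\pi(A)}{\int_0^A\pi(a)\,da}-1,\qquad B_*=\min_i B_i .$$

**Theorem 1.** *Assume R1–R2, and let $\eta$ be nonnegative and nonincreasing. Then $D-W(A)$ is nonnegative definite with positive diagonal, and for every $A\ge 0$,*
$$D-M(A)\ \succeq\ \frac{c(A)-1+4B_*}{c(A)+1+2B_*}\,\{D-W(A)\}.\tag{2}$$
*At $A=0$ the factor is read as $1$.*

The proof is in Appendix A. For $\pi(A)=A^c$ we have $\eta(A)=c(A)=c$, which gives the following.

**Corollary 1.** *Assume R1. Let $\pi(A)=A^c$ with $c\ge1$, and let $m>p+2c+2$, which is the condition for a proper posterior. Then $\hat\theta^{HB}$ satisfies (1), and*
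$$M(A)\preceq\frac{c-1}{c+1}\,W(A)+\frac{2}{c+1}\,D\preceq D .$$
*In particular, the prior $A\,dA$ satisfies (1) whenever $m\ge p+5$.*

**Remark 1.**

(a) The prior in Corollary 1 depends neither on the area nor on the design. It belongs to the scale-invariant family of Morris and Tang (2011). No bound on the ratios $D_i/D_j$ is needed.

(b) The inequality $M(A)\preceq D$ covers every linear combination of the $\theta_i$, including regional totals and differences between areas. It also gives ensemble minimaxity for all weighted quadratic losses at once.

(c) For the flat prior the factor in (2) is $(4B_*-1)/(1+2B_*)$. That prior therefore improves on $y$ in every area when $A<3\min_iD_i$.

(d) Inequality (2) remains true for any known positive definite $D$ and for $\theta\sim N(X\beta,AG)$, with $G$ known and positive definite. Multiply the data by $G^{-1/2}$, and replace $\min_iD_i$ in $B_*$ by the smallest eigenvalue of $G^{-1}D$. The proof of (2) does not use that $D$ is diagonal.

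## 3. Two important special cases: the flat and multi-goal priors

The multi-goal prior for area $i$ is $\pi_i(A)=(A+D_i)^2\,\mathrm{tr}(V^{-2})$. Both it and the flat prior belong to the class of positive, locally absolutely continuous densities $\pi_0$ with
$$|A\pi_0'(A)/\pi_0(A)|\le2.\tag{3}$$
So do $\{\mathrm{tr}(V^{-2})\}^{1/2}$ and $A^{-1/2}$. Given $A_*>0$, define the *tapered prior*
$$\pi(A)=\begin{cases}\pi_0(A_*)\,(A/A_*)^2,&A<A_*,\\ \pi_0(A),&A\ge A_*.\end{cases}\tag{4}$$

To locate the taper, let $P=V^{-1}-V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}$ and $\nu(A)=A^2\,\mathrm{tr}(P^2)$. This is twice the residual Fisher information for $\log A$. It increases from $0$ to $n$.

**Theorem 2.** *There is an absolute constant $K$ with the following property. If R1 and (3) hold and $\nu(A_*)\ge K$, then the prior (4) has a proper posterior, $\hat\theta^{HB}$ satisfies (1), and $M(A)\preceq D$ for every $A\ge0$.*

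The proof is in Appendix B.1.

**Remark 2.** The taper has no asymptotic cost. Suppose that $p$ and $A>0$ are fixed and the $D_i$ stay in a compact subset of $(0,\infty)$. Then the solution of $\nu(A_*)=K$ is $O(m^{-1/2})$. Tapering the flat or multi-goal prior there changes the posterior means and variances of $B_i$ and $\theta_i$ by $o_p(m^{-k})$ for every $k$; see Appendix B.1. Hence all second-order matching properties of the multi-goal prior are retained, and the exact goal (1) is added to them.

We next ask how small $m$ can be, and whether the resulting predictor can itself be improved. A predictor $t$ of $\theta_i$ is *equivariant* if $t(y+Xb)=t(y)+x_i'b$ for all $b$. When $p=0$ this is no restriction. We call $t$ *admissible* if no equivariant predictor has mean squared error at most that of $t$ for all $A$, and smaller for some $A$.

**Theorem 3.** *Assume R1.*

*(i) If $m\le p+2$, then each $y_i$ is admissible, so no equivariant predictor satisfies (1).*

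*(ii) If $m\ge p+3$, there is a constant $K_n$, depending only on $n$, with the following property. Let $\pi(A)=\min(A,A_*)^2$, where $A_*\ge K_n\max_iD_i$ or $\nu(A_*)\ge K$. Then (1) holds, $M(A)\preceq D$ for every $A\ge0$, and each $\hat\theta_i^{HB}$ is admissible.*

The proof is in Appendix B.2.

## 4. Comparison with standard methods

Property (1) does not follow from asymptotic efficiency, and no number of areas guarantees it.

**Theorem 4.** *Let $X$ have rank $p$, with $m\ge p+3$. Let $\hat\theta$ be either*

*(i) the empirical best linear unbiased predictor based on the residual maximum likelihood estimator of $A$, or*

*(ii) the hierarchical Bayes predictor for a prior density $\pi$ that does not depend on $D$ and satisfies $\int_0^\infty\pi(A)(1+A)^{-1}dA<\infty$.*

*Then there are sampling variances taking only two values, an area $i$, and an $A>0$ such that $E(\hat\theta_i-\theta_i)^2>D_i$.*

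The proof is in Appendix B.3. Part (ii) covers every fixed proper prior density, and the uniform prior on $\sqrt A$. Some condition that restricts the prior near the origin, relative to the design, is therefore needed in Theorem 2.

## 5. Discussion

Which priors $A^c$ satisfy (1) in every design? Theorem 4 excludes $-1<c<0$, and Corollary 1 includes $c\ge1$. We have not settled $0\le c<1$. In particular, for the untapered flat prior we prove dominance only in the range given in Remark 1(c).

Corollary 1 is explicit, but we have not computed usable values of $K$ and $K_n$. Finally, the proofs need known sampling variances and a single unknown variance component. They do not cover the nested error regression model with unknown error variance.

## Appendix A

**Regularity conditions**

*R1:* $\mathrm{rank}(X)=p<m$, and $D_i>0$ and $x_i'(X'X)^{-1}x_i<1$ for all $i$.

*R2:* $\pi$ is positive, locally absolutely continuous on $(0,\infty)$, and bounded near $0$; $\eta$ is bounded; and $\int_0^\infty\pi(A)(1+A)^{-n/2}dA<\infty$.

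The leverage condition in R1 serves only to make (1) strict. For an area of leverage one, even the best linear unbiased predictor equals $y_i$. The integral condition in R2 is posterior propriety.

We repeatedly use Chebyshev's association inequality: two nonincreasing functions of a real random variable have nonnegative covariance.

### A.1 Reduction to the posterior mean of $A$

Choose an $m\times n$ matrix $Q$ with $Q'X=0$, $Q'Q=I$ and $Q'DQ=\mathrm{diag}(d_1,\dots,d_n)$. Each $d_j$ lies between $\min_iD_i$ and $\max_iD_i$. By R1, no row of $Q$ vanishes.

The coordinates of $z=Q'y$ are independent $N(0,A+d_j)$, and their density is the residual likelihood. Put $g_j=g_j(A)=1/(A+d_j)$ and $\hat g_j=E[g_j\mid y]$. Then $P=Q\,\mathrm{diag}(g_j)Q'$. Given $(y,A)$, the posterior of $\theta$ has mean $y-DPy$ and covariance $D-DPD$. At fixed $(\beta,A)$, we have $E[y-\theta\mid z]=DPy$.

Let $T_j=\hat g_j/g_j(A)$, where $A$ is the true value, and let $E^{(j)}[\,\cdot\,]=E[g_j(A)z_j^2\,\cdot\,]$. The posterior of $A$ depends only on $z_1^2,\dots,z_n^2$, so cross terms vanish by sign symmetry. Hence
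$$\begin{aligned}D-M(A)&=DQ\,\mathrm{diag}\{g_jE^{(j)}(2T_j-T_j^2)\}\,Q'D,\\ D-W(A)&=DQ\,\mathrm{diag}\{g_jE^{(j)}T_j\}\,Q'D.\end{aligned}\tag{5}$$
The second line uses the identity of Stein (1981), with $\partial_j=\partial/\partial z_j$:
$$E[\hat g_j-z_j^2\,\mathrm{Var}(g_j\mid y)]=E[\partial_j(z_j\hat g_j)]=g_jE[z_j^2\hat g_j].$$

Under $E^{(j)}$, the variable $g_jz_j^2$ is $\chi^2_3$ instead of $\chi^2_1$. Efron and Morris (1973) used this shift of two degrees of freedom for equal variances. We represent $z_j^2$ as the sum of three squared independent $N(0,A+d_j)$ variables. This gives an *augmented model* with $N=n+2$ coordinates, whose likelihood is proportional to $g_j(A)$ times the original one.

Let $\mu$ be the posterior mean of $A$ in the augmented model under the same prior $\pi$. Then $\hat g_j=1/(\mu+d_j)$. For $A>0$, putting $T=A/\mu$ and $t=d_j/A$, we get
$$T_j=h(T),\qquad h(T)=\frac{(1+t)T}{1+tT}.$$
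For any $\kappa>0$, considering $T\le\kappa$ and $T>\kappa$ separately,
$$h(T)\{h(\kappa)-h(T)\}=\frac{(1+t)^2\,T(\kappa-T)}{(1+t\kappa)(1+tT)^2}\ge\frac{(1+t)^2}{(1+t\kappa)^3}\,T(\kappa-T).$$
Therefore, with the expectations on the left taken in the augmented model,
$$ET^2\le\kappa\,ET\quad\Longrightarrow\quad E^{(j)}T_j^2\le\frac{\kappa}{1+(\kappa-1)d_jg_j}\,E^{(j)}T_j .\tag{6}$$

At $A=0$ we have $0<T_j<1$, so $2T_j-T_j^2\ge T_j$. To prove (1) and $M(A)\preceq D$, it thus suffices to show, in each augmented model and for each $A>0$, that
$$ET^2<2\,ET,\quad\text{equivalently}\quad E(T-1)^2<1.\tag{7}$$

### A.2 The main lemma

Consider any model with $N$ independent coordinates $z_j\sim N(0,A+d_j)$, where $d_j>0$. Denote its density by $f_A$ and its expectation by $E_A$. Let $\pi$ satisfy R2 with $n=N-2$. Define
$$F_k(z)=\int_0^\infty A^k\pi(A)f_A(z)\,dA,\qquad \delta=\frac{F_0}{F_1}=\frac1\mu,\qquad \tau_k(A)=E_A(A\delta)^k .$$

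For fixed $z$, let $\langle\cdot\rangle$ and $\mathrm{Cov}$ refer to the probability density $A\pi(A)f_A(z)/F_1(z)$ in $A$. Put
$$u=1/A,\qquad \bar g_j=\langle g_j\rangle,\qquad C_j=\mathrm{Cov}(u,g_j),\qquad C_0=\mathrm{Cov}(u,\eta).$$
Then $\delta=\langle u\rangle$. For $j\ge1$ we have $C_j\ge0$ and $\partial_j\delta=-z_jC_j$.

It follows that $\delta$ is nonincreasing in each $z_j^2$, and is bounded by $\delta(0)$. The functions $C_0,\dots,C_N$ are bounded, and the first two derivatives of $\delta$ are $O(1+|z|^2)$. These bounds justify the differentiations, Gaussian integrations by parts and uses of Fubini's theorem below.

**Lemma 1.** *Fix $v>0$ and let $\chi=1\{A\le v\}$. If $\eta$ is nonnegative and nonincreasing on $(0,v]$, then*
$$\pi(v)\{3\tau_1(v)-\tau_2(v)\}\ \ge\ 2\int_0^v\tau_1\pi'\,dA+\int C_0\,\langle(3u-2\delta)\chi\rangle\,F_1\,dz,\tag{8}$$
$$\int_0^v\tau_1\pi'\,dA\ \ge\ \frac{c(v)}{c(v)+1}\,\pi(v)\tau_1(v).\tag{9}$$
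*Moreover, $0\le\langle(3u-2\delta)\chi\rangle\le3\langle u\chi\rangle$.*

The idea is to differentiate the frequentist moments in $A$ and integrate against the prior up to $v$ only. This turns them into posterior quantities whose signs can be determined.

*Proof.* **Step 1: derivatives of $\tau_1$ and $\tau_2$.** Let
$$\mathcal Lf=\tfrac12\sum_j\{d_j\partial_j^2f+\partial_j(z_jf)\}.$$
Since $\partial_Af_A=\frac12\sum_j\partial_j^2f_A$ and $(A+d_j)\partial_jf_A=-z_jf_A$, we have $\mathcal Lf_A=-A\,\partial_Af_A$. Integrating by parts in $A$, where the boundary terms vanish by R2, gives
$$\mathcal LF_0=F_1\langle(1+\eta)u\rangle,\qquad \mathcal LF_1=F_1\langle2+\eta\rangle .$$
Substitute $F_0=\delta F_1$ and use $\partial_j\log F_1=-z_j\bar g_j$. We obtain
$$\sum_j\big\{\tfrac12d_j\partial_j^2\delta+(\tfrac12-d_j\bar g_j)z_j\partial_j\delta\big\}=C_0-\delta.\tag{10}$$

For $k=1,2$, Stein's identity and the heat equation give
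$$E_A\partial_j^2\delta^k=g_jE_A[z_j\partial_j\delta^k],\qquad \partial_AE_A\delta^k=\tfrac12\sum_jg_jE_A[z_j\partial_j\delta^k].$$
Multiply (10) by $k\delta^{k-1}$ and take expectations. Use the last two identities, together with
$$\tfrac12d_jg_j+\tfrac12-d_j\bar g_j=\tfrac12Ag_j+d_j(g_j-\bar g_j).$$
The result is
$$\begin{aligned}\tau_1'(A)&=E_A\Big[C_0+\sum_jd_jz_j^2C_j(g_j-\bar g_j)\Big],\\ \tau_2'(A)&=A\,E_A\Big[2\delta C_0+\sum_jd_jz_j^2C_j\{2\delta(g_j-\bar g_j)+C_j\}\Big].\end{aligned}$$
Consequently,
$$\int_0^v\pi\,(3\tau_1-\tau_2)'\,dA=\int\Big[C_0\langle(3u-2\delta)\chi\rangle+\sum_jd_jz_j^2C_j\Gamma_j\Big]F_1\,dz,\tag{11}$$
where $\Gamma_j=\langle(3u-2\delta)(g_j-\bar g_j)\chi\rangle-C_j\langle\chi\rangle$.

**Step 2: $\Gamma_j\ge0$.** Write $w=g_j-\bar g_j$. This is a decreasing function of $A$, with $\langle w\rangle=0$ and $\langle uw\rangle=C_j\ge0$. We have
$$\Gamma_j=2\langle(u-\delta)w\chi\rangle+\{\langle uw\chi\rangle-\langle uw\rangle\langle\chi\rangle\}.$$
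Conditionally on $A\le v$, the decreasing functions $u-\delta$ and $w$ have nonnegative means and nonnegative covariance. So the first term is nonnegative.

For the second term there are two cases.

- If $w(v)\ge0$, then $uw\ge w(v)/v$ on $A\le v$, and $uw\le w(v)/v$ on $A>v$. Hence $uw$ and $\chi$ have nonnegative covariance.
- If $w(v)<0$, then $uw<0$ on $A>v$. Hence $\langle uw\chi\rangle\ge\langle uw\rangle\ge\langle uw\rangle\langle\chi\rangle$.

**Step 3: proof of (8).** Since $\tau_k(A)=O(A^k)$ at the origin, the left side of (11) equals
$$\pi(v)\{3\tau_1(v)-\tau_2(v)\}-2\int_0^v\tau_1\pi'\,dA-\int_0^v(\tau_1-\tau_2)\pi'\,dA .$$
The function $\eta\chi$ is nonincreasing on $(0,\infty)$, so
$$\int_0^v(\tau_1-\tau_2)\pi'\,dA=\int\delta\,\mathrm{Cov}(u,\eta\chi)\,F_1\,dz\ge0 .$$
Together with Step 2, this proves (8).

**Step 4: the remaining assertions.** Write $z_j=(A+d_j)^{1/2}Z_j$ with $Z_j$ standard normal. This shows that $E_A\delta$ is nonincreasing in $A$. Hence $\tau_1(A)\ge(A/v)\tau_1(v)$ for $A\le v$. Also,
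$$\int_0^vA\pi'\,dA=v\pi(v)-\int_0^v\pi\,dA=v\pi(v)\,\frac{c(v)}{c(v)+1},$$
and (9) follows. The last assertion follows from $\langle u\chi\rangle\ge\delta\langle\chi\rangle\ge0$. ∎

### A.3 Proof of Theorem 1

The statement about $D-W(A)$ follows from (5), and the case $A=0$ was treated in A.1.

Apply Lemma 1 in each augmented model. Since $\eta$ is nonincreasing everywhere, $C_0\ge0$. Thus (8) and (9) give
$$\tau_2(v)\le\frac{c(v)+3}{c(v)+1}\,\tau_1(v)\qquad(v>0).\tag{12}$$
Write $c=c(A)$ and $b_j=d_jg_j$. By (6),
$$E^{(j)}(2T_j-T_j^2)\ge\Big(2-\frac{c+3}{c+1+2b_j}\Big)E^{(j)}T_j .$$
The factor is increasing in $b_j$, and $b_j\ge B_*$. Substitution in (5) proves (2). ∎

Corollary 1 follows because, for $c\ge1$, the factor in (2) is strictly greater than $(c-1)/(c+1)\ge0$.

## Appendix B

### B.1 Proof of Theorem 2 and Remark 2

In the model of A.2, put $\nu(a)=\sum_j\{ag_j(a)\}^2$. This agrees with the definition in Section 3 for the original model, and augmentation only increases it. Note that $\nu(a)$ is increasing and $\nu(a)/a^2$ is decreasing. We take $K\ge8$, so that $n>8$ and the prior (4) satisfies R2.

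The next lemma is a design-uniform version of the testing argument for posterior concentration (Ghosal, Ghosh and van der Vaart, 2000).

**Lemma 2.** *For each $\varepsilon>0$ there is a $K$, depending only on $\varepsilon$, with the following property. If $|\eta|\le2$, $\eta=2$ on $(0,A_*)$, and $\nu(A_*)\ge K$, then $E_A(A\delta-1)^2\le\varepsilon$ for all $A\ge A_*/2$.*

*Proof.* Rescale so that the true value is $A=1$ and $\pi(1)=1$. Then $A_*\le2$, and $\pi(a)$ lies between $a^2$ and $a^{-2}$. Put $\nu_1=\nu(1)$. We have $\nu_1\ge K/4\ge1$, and $\nu(a)\ge K/16$ for $a\ge A_*/4$.

Let $\ell(a)=(a-1)^2+(a^{-1}-1)^2$. Jensen's inequality, applied separately when $\mu\le1$ and when $\mu>1$, bounds $(\delta-1)^2$ by the posterior mean of $\ell$. We bound the expectation of that posterior mean. Put $\Lambda(a)=f_a/f_1$ and $I(J)=\int_J\pi\Lambda\,da$.

*The denominator.* Let $J_0=[1,1+\nu_1^{-1/2}]$. For $a\in J_0$, the numbers $s_j=(a-1)/(a+d_j)$ satisfy $0\le s_j\le\frac12$ and $\sum_j s_j^2\le1$. Hence
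$$\log\Lambda(a)=\tfrac12\sum_j\{s_jZ_j^2+\log(1-s_j)\}\ge\tfrac12\sum_js_j(Z_j^2-1)-\tfrac12 .$$
Let $Y$ be the average over $J_0$ of $\frac12\sum_js_j(Z_j^2-1)$. By Jensen's inequality, $I(J_0)\ge\frac14\nu_1^{-1/2}e^{Y-1/2}$. Since $\log Ee^{-t(Z_j^2-1)}\le t^2$ for $t\ge0$, we have $Ee^{-tY}\le e^{t^2/4}$. Thus
$$E\,I(J_0)^{-15/2}\le C\nu_1^{15/4}.$$

*Other intervals.* Let $J$ be an interval on one side of $1$, and let $a$ be its endpoint nearest to $1$. Put $H(a)=E\Lambda(a)^{1/2}$ and $\Omega=\{\Lambda(a)>1\}$. Then $\Pr_1(\Omega)\le H(a)$.

The ratio $\Lambda(a)$ is increasing in every $z_j^2$ if $a>1$, and decreasing if $a<1$. So $\Pr_{a'}(\Omega^c)\le\Pr_a(\Omega^c)\le H(a)$ for $a'\in J$. Therefore $EI(J)=\pi(J)$ and $E[I(J)1_{\Omega^c}]\le\pi(J)H(a)$, where $\pi(J)$ is the prior mass of $J$. Hölder's inequality on $\Omega$ and on $\Omega^c$ gives
$$E\,I(J)^{5/6}\le2\pi(J)^{5/6}H(a)^{1/6}.$$
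A second application of Hölder's inequality gives
$$E\Pr(J\mid z)\le E\{I(J)/I(J_0)\}^{3/4}\le C\nu_1^{3/8}\,\pi(J)^{3/4}H(a)^{3/20}.\tag{13}$$

*Bounds on $H$.* Choose $q\in(1,2]$ such that $\ell\le\varepsilon/2$ on $[q^{-1},q]$. From now on, constants depend only on $q$. We have
$$H(a)=\prod_j\cosh\Big(\tfrac12\int_1^ag_j(s)\,ds\Big)^{-1/2}.$$
The function $\log\cosh(t/2)$ is superadditive on $[0,\infty)$, and is at least $t^2/9$ on $[0,1]$. Also,
$$(\log q)\,q^ig_j(q^i)\le\int_{q^i}^{q^{i+1}}g_j(s)\,ds\le1 .$$
With $b=(\log q)^2/18$, it follows that for $k\ge1$,
$$H(q^k)\le e^{-bk\nu_1},\qquad H(q^{-k})\le\exp\Big\{-b\sum_{i=1}^k\nu(q^{-i})\Big\}.$$
Let $k_*\ge1$ be the largest integer with $q^{-k_*}\ge A_*/4$. Then $q^{-k_*}<A_*$. The last sum is at least $\nu_1/4$, and is also at least $K\min(k,k_*)/16$.

*Summation.* On both $[q^k,q^{k+1}]$ and $[q^{-k-1},q^{-k}]$ we have $\ell\le Cq^{2k}$. The first interval has prior mass at most $Cq^{3k}$. The second has mass at most $Cq^k$ if $k\le k_*$. Because of the taper, it has mass at most $q^{k_*-3(k-k_*)}$ if $k>k_*$.

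Apply (13) to these intervals. The left intervals with $k>k_*$ contribute a geometric series of ratio $q^{-1/4}$. So, for some $b'>0$,
$$E(\delta-1)^2\le\frac\varepsilon2+C\nu_1^{3/8}\Big\{\sum_{k\ge1}q^{5k}e^{-b'k\nu_1}+e^{-b'\nu_1}\sum_{k\ge1}q^{3k}e^{-b'Kk}\Big\}.$$
Since $\nu_1\ge K/4$, this is at most $\varepsilon$ for large $K$. ∎

*Proof of Theorem 2.* Take $K$ from Lemma 2 with $\varepsilon=1/100$. Then (7) holds for $A\ge A_*/2$. For $A\le A_*/2$, stochastic monotonicity and Markov's inequality give
$$\Pr\nolimits_A(\mu>A_*)\le\Pr\nolimits_{A_*/2}(\mu>A_*)\le4\varepsilon .$$
By the association inequality, $E_A[\delta1\{\mu>A_*\}]\le4\varepsilon E_A\delta$.

The function $\eta-2$ lies in $[-4,0]$ and vanishes when $u>1/A_*$. Therefore
$$C_0=\langle(u-\delta)(\eta-2)\rangle\ge-4\delta\,1\{\mu>A_*\}.$$
Fix $v\le A_*/2$. Since $\pi'=2\pi/A$ on $(0,v]$, the last term of (8) is at least
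$$-12\int_0^v\pi\,E_A[\delta1\{\mu>A_*\}]\,dA\ge-24\varepsilon\int_0^v\tau_1\pi'\,dA .$$
As $c(v)=2$, inequalities (8) and (9) yield
$$\tau_2(v)\le(\tfrac53+16\varepsilon)\tau_1(v)<2\tau_1(v).$$
This proves (7) for all $A>0$. ∎

*Proof of Remark 2.* The bound $\nu(a)\ge n\{a/(a+\max_iD_i)\}^2$ gives $A_*=O(m^{-1/2})$. Thus the tapered and untapered priors eventually agree on $(A/2,\infty)$.

Rescale so that $A=1$ and $\pi(1)=1$. Inequality (13) applies to both priors in the original model, with $J=(0,\frac12]$. Here $\pi(J)$ is bounded, $\nu_1\le m$, and $H(\frac12)$ is exponentially small in $m$. Hence the expected total variation distance between the two posteriors of $A$ is exponentially small. The first two conditional moments of $B_i$ and $\theta_i-y_i$ given $(y,A)$ are bounded by $C(1+|z|^2)=O_p(m)$, uniformly in $A$. The claim follows. ∎

### B.2 Proof of Theorem 3

**Dominance in part (ii).** The case $\nu(A_*)\ge K$ is Theorem 2. For $A\le A_*$, inequality (12) gives $\tau_2\le\frac53\tau_1$. It remains to prove (7) for $A\ge A_*$ when $\max_jd_j/A_*$ is sufficiently small, with $N=n+2\ge5$ fixed.

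Suppose this is false. After rescaling, there is a sequence of augmented models with true value $1$ such that
$$A_*\le1,\qquad \max_jd_j/A_*\to0,\qquad E(\delta-1)^2\ge1 .$$
Pass to a subsequence along which $A_*$ converges and all $d_j\le A_*$. Then $\pi(a)=\min(a/A_*,1)^2$ converges pointwise to a prior $\pi_\infty$, which is either of the same form or flat.

Write $z_j=(1+d_j)^{1/2}Z_j$ and $S=\sum_jZ_j^2$. Since $f_a(z)\le\prod_j\min(a^{-1/2},|Z_j|^{-1})$, dominated convergence gives $\mu\to\mu_\infty$ almost surely. Here $\mu_\infty$ is the mean of the density proportional to $\pi_\infty(a)a^{-N/2}e^{-S/(2a)}$.

To pass to expectations, let $U$ be the fifth smallest of the $Z_j^2$. Consider
$$a\,\partial_a\log(\pi f_a)=\eta(a)+\tfrac12\sum_jag_j(z_j^2g_j-1),\qquad 0<a<a_1:=U/(18N).$$
The four coordinates with the smallest $Z_j^2$ together contribute at least $-2$.

- If $a<A_*$, then $\eta=2$. Each other coordinate contributes a nonnegative amount when $a+d_j\le U$, and at least $-a/(2U)$ otherwise.
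- If $a>A_*$, then $g_j\ge1/(2a)$, so each other coordinate contributes at least $2$.

In both cases the whole expression is at least $-\frac12$. The posterior restricted to $(0,a_1)$ therefore stochastically dominates the density proportional to $a^{-1/2}$, and $\mu\ge a_1/3$. Since $\Pr(U<t)=O(t^{5/2})$, we have $EU^{-2}<\infty$. Dominated convergence now gives $E(\mu_\infty^{-1}-1)^2\ge1$.

The limit is an equal-variance problem, to which the condition of Baranchik (1970) applies. Put $\phi(S)=S/\mu_\infty$. Since $\pi_\infty$ is nondecreasing, comparison with the flat prior gives $\phi\le N-4$. For $S'>S$, the ratio $\pi_\infty(S't)/\pi_\infty(St)$ is nonincreasing in $t$. So the posterior of $a/S$ decreases stochastically in $S$, and $\phi$ is nondecreasing. The association inequality under $\chi^2_{N-2}$ gives
$$E[\phi^2/S^2]\le(N-4)E[\phi/S^2]\le E[\phi/S].$$
Hence $E(\mu_\infty^{-1}-1)^2\le1-E\mu_\infty^{-1}<1$, a contradiction.

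**Setup for admissibility.** We use the method of Blyth (1951) in the original $n$-dimensional model. An equivariant predictor of $\theta_i$ has the form $y_i-\psi(z)$. Put $\psi_A=D_i\sum_jQ_{ij}g_jz_j$. The mean squared error of the predictor is
$$D_i-E_A\psi_A^2+r(\psi,A),\qquad r(\psi,A)=E_A(\psi-\psi_A)^2.\tag{14}$$

Let $s=1+A$ and $R=1+|z|^2$. With positive constants depending on the design,
$$|\psi_A|\le CR^{1/2}/s,\qquad f_A(z)\le Cs^{-n/2}e^{-bR/s},\qquad f_A(z)\ge bs^{-n/2}\ \text{ if } s\ge R.\tag{15}$$

For a weight $w(A)$ with $\int w/s\,dA<\infty$, put $F_w=\int wf_A\,dA$ and $\psi_w=\int w\psi_Af_A\,dA/F_w$. The weights used below make $F_w$ finite. For every $\psi$,
$$\int r(\psi,A)\,w\,dA=\int(\psi-\psi_w)^2F_w\,dz+\int r(\psi_w,A)\,w\,dA .$$
Suppose that $r(\tilde\psi,A)\le r(\psi,A)\le r(0,A)$ for all $A>0$. Since $r(0,A)\le C/s$, all these integrals are finite, and the triangle inequality gives
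$$\int(\tilde\psi-\psi)^2F_w\,dz\le4\int(\psi-\psi_w)^2F_w\,dz.\tag{16}$$

**Part (i).** Let $n\le2$, $\psi=0$ and $w=s^{n/2-1-\varepsilon}$, with $0<\varepsilon\le1$. By (15),
$$F_w\ge bR^{-\varepsilon}/\varepsilon,\qquad |\psi_w|F_w\le CR^{-1/2-\varepsilon}.$$
The right side of (16) is thus at most $C\varepsilon\int R^{-1-\varepsilon}dz$, which is bounded in $\varepsilon$ because $n\le2$. Hence $\int\tilde\psi^2R^{-1}dz\le C\varepsilon$. Letting $\varepsilon\to0$ gives $\tilde\psi=0$ almost everywhere.

**Admissibility in part (ii).** Let $n\ge3$ and $w=\pi s^{-\varepsilon}$. Write $\psi^\varepsilon=\psi_w$, so that $\hat\theta_i^{HB}=y_i-\psi^0$. The dominance already proved gives $r(\psi^0,A)\le r(0,A)$.

By (15), $F_w$ is bounded above and below by constant multiples of $R^{1-n/2-\varepsilon}$, uniformly in $\varepsilon\in[0,1]$. For the lower bound, integrate over $2R\le s\le3R$. So the posterior density of $t=s/R$ is at most $Ct^{-n/2-\varepsilon}e^{-b/t}$.

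Now $-\partial_\varepsilon\psi^\varepsilon$ is the posterior covariance of $\psi_A$ and $\log t$, and $|\psi_A|\le CR^{-1/2}/t$. It follows that $|\psi^\varepsilon-\psi^0|\le C\varepsilon R^{-1/2}$. With $\psi=\psi^0$, the right side of (16) is at most
$$C\varepsilon^2\int R^{-n/2-\varepsilon}\,dz\le C'\varepsilon .$$
Since $F_w$ increases as $\varepsilon\downarrow0$, we conclude that $\tilde\psi=\psi^0$ almost everywhere. ∎

### B.3 Proof of Theorem 4

Relabel the areas so that the first $p+2$ rows of $X$ have rank $p$. Give these areas sampling variance $1$, and the remaining areas sampling variance $L$.

Take the first two columns of $Q$ to span the vectors that are orthogonal to $X$ and supported on the first $p+2$ areas. The other columns can be chosen independently of $L$ so that
$$d_1=d_2=1,\qquad d_j=1+(L-1)\lambda_j\quad\text{with }\lambda_j>0\quad(j\ge3).$$
Choose $i\le p+2$ with $(Q_{i1},Q_{i2})\ne(0,0)$. Both predictors have the form $y_i-\psi^L$, where $\psi^L=\sum_jQ_{ij}\hat g_jz_j$ and $0<\hat g_j\le1/d_j$. In case (i), $\hat g_j$ is $g_j$ evaluated at the estimator of $A$.

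Fix $A$, write $z_j=(A+d_j)^{1/2}Z_j$, and let $L\to\infty$. The likelihood of $a$ from $z_3,\dots,z_n$, divided by its value at $a=0$, is
$$\prod_{j\ge3}(1+a/d_j)^{-1/2}\exp\Big\{\frac{z_j^2\,a}{2d_j(a+d_j)}\Big\}.$$
For fixed $Z$, this is bounded uniformly in $a\ge0$ and $L\ge1$. It tends to $1$ uniformly on compact sets.

The likelihood from $(z_1,z_2)$ is $O\{(1+a)^{-1}\}$, and has the unique maximizer $\{(z_1^2+z_2^2)/2-1\}_+$. In case (i), the estimator of $A$ therefore converges to this maximizer. In case (ii), by dominated convergence, the posterior converges to the one based on $(z_1,z_2)$ alone.

In both cases $\hat g_1=\hat g_2$ converges to a function $\tilde g(z_1,z_2)\in(0,1]$ that does not depend on $A$. The terms of $\psi^L$ and $\psi_A$ with $j\ge3$ are bounded by $|z_j|/d_j$, and so tend to zero in mean square. Thus (14) converges to its counterpart in the two-dimensional model, for the rule
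$$\tilde\psi=(Q_{i1}z_1+Q_{i2}z_2)\,\tilde g(z_1,z_2).$$
This rule is nonzero almost everywhere. By the proof of Theorem 3(i), its mean squared error exceeds $D_i=1$ at some $A>0$. At that $A$, the same holds for $y_i-\psi^L$ when $L$ is large. ∎
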